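\documentclass[hidelinks,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{mydef}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pd}{\partial}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On finite convolution operators commuting with differential operators of arbitrary order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which finite convolution operators $K$ commute with a nonscalar differential operator $L$. The order of $L$ is arbitrary, and the kernel of $K$ may be any distribution that does not reduce, near the origin, to an exponential polynomial plus a point mass. This extends the second order classifications of Morrison and of Grabovsky and Hovsepyan. The list contains real even analytic kernels for which the least order of $L$ is arbitrarily large, and every sum of the Hilbert kernel and an exponential polynomial. It contains no multiband kernel.
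\end{abstract}

\tableofcontents

\section{Introduction}

The eigenfunctions of a finite convolution operator
\begin{equation}\label{K}
(Ku)(x)=\int_{-1}^1 k(x-y)u(y)\D y
\end{equation}
become much easier to study when there is a differential operator $L$, other than a multiple of the identity, such that
\begin{equation}\label{C}
KL=LK. \tag{C}
\end{equation}
Such an $L$ preserves the eigenspaces of $K$, so an integral equation can be traded for an ordinary differential equation.

The model case is the kernel $\sin(az)/z$ of Slepian and Pollak \cite{SP}. Morrison \cite{M62} found the real even kernels that admit a symmetric $L$ of second order (see also \cite{G83}). They are multiples of $\sinh(\mu z)/\sinh(\lambda z/2)$ and their limits, and Widom \cite{W} used them as comparison kernels for eigenvalue asymptotics. Grabovsky and Hovsepyan \cite{GH1} removed the symmetry assumptions. Their main theorem lists the pairs $(k,L)$ in which $L$ has order at most two, and $k$ is smooth away from $0$ and is analytic or has a simple pole at $0$.

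It is known that higher orders give more kernels. In \cite{GH2} the same authors obtained, from a different relation, two families that commute with fourth order operators: the kernels $\alpha e^{-\ii\mu z}+\sin(\mu z)/z$, and a family with denominator $\sin(\pi z/2)$. Commuting operators of high order were constructed by Casper and Yakimov \cite{CY}, and by Casper, Gr\"unbaum, Yakimov and Zurri\'an \cite{CGYZ}, for kernels built from bispectral functions. Those are existence theorems, and the kernels in them are in general not functions of $x-y$.

In this paper we solve \eqref{C} with no bound on the order of $L$ and no regularity assumption on $k$. Theorem~\ref{THM main} is a necessary and sufficient condition for all kernels that are nontrivial at the origin, and Theorem~\ref{THM algebra} describes the algebra of commuting operators. Proposition~\ref{PROP trivial} settles the trivial kernels that are smooth away from $0$. Thus for kernels smooth away from $0$, a class containing that of \cite{GH1}, no hypothesis remains. One consequence is that limiting to two or more frequency bands, as in the bandpass problem of \cite{M63}, admits no commuting differential operator of any order (Corollary~\ref{CORO bands}).

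\section{Preliminaries}

Let $I=(-1,1)$, let $\chi$ be its indicator function, and let $k$ be a distribution on $(-2,2)$. If $v$ is a distribution supported in $[-1,1]$, then
\[
\langle k*v,\varphi\rangle=\big\langle k(z),\langle v(y),\varphi(y+z)\rangle\big\rangle,\qquad \varphi\in C_c^\infty(I),
\]
defines a distribution on $I$. We read \eqref{K} as $Ku=k*(\chi u)$. Simple real poles are always taken in the principal value sense. Let
\[
L=\sum_{j=0}^n a_j(x)\pd^j,\qquad a_j\in C^\infty([-1,1],\CC).
\]
We say that \eqref{C} holds if $KLu=LKu$ on $I$ for all $u\in C^\infty[-1,1]$. The operators satisfying \eqref{C} form an algebra $\cC$. Those for which $KLu=LKu$ for all $u\in C_c^\infty(I)$ form a larger algebra $\cA=\cA(k)$, which contains all operators with constant coefficients. We write $\cC_n,\cA_n$ for the subspaces of operators of order at most $n$.

For $u\in C_c^\infty(I)$ we have $Ku(x)=\langle k(z),u(x-z)\rangle$. Hence $L\in\cA$ if and only if, for each $x\in I$,
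\begin{equation}\label{R}
\sum_{j=0}^n \pd_z^j\Big[\big(a_j(x)-a_j(x-z)\big)k(z)\Big]=0,\qquad z\in(x-1,x+1). \tag{R}
\end{equation}
To state the boundary conditions, write $L$ in the form
\begin{equation}\label{normal form}
L=\sum_{j=0}^n S_j[f_j],\qquad
S_j[f]=\tfrac12\big(\pd^{\lfloor j/2\rfloor}f\,\pd^{\lceil j/2\rceil}+\pd^{\lceil j/2\rceil}f\,\pd^{\lfloor j/2\rfloor}\big).
\end{equation}
The $f_j$ are unique, they are linear combinations of the coefficients of $L$ and their derivatives, and $f_n=a_n$. The conditions are
\begin{equation}\label{B}
f_j \text{ vanishes at } \pm1 \text{ to order at least } \lceil j/2\rceil,\qquad j=1,\dots,n. \tag{B}
\end{equation}
For $n=2$ they read $a_2(\pm1)=0$, $a_1(\pm1)=a_2'(\pm1)$, as in \cite{GH1}.

We also use the involution $L^\sharp=\sum_j\pd^j\circ a_j(-x)$. It reverses products and replaces $f_j(x)$ by $f_j(-x)$, so it preserves \eqref{B}. It is the transposition for the bilinear form $\int u(x)v(-x)\D x$. Since $K$ is symmetric for this form, $\sharp$ preserves $\cA$.

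The proof starts, as in \cite{GH1}, by differentiating \eqref{R} in $z$, although we do so at a generic point and do not solve the resulting equations. This shows that the coefficients of $L$ are polynomials in $x$, or in $e^{\pm\lambda x}$. Then \eqref{R} bounds the order of $L$ from below in terms of the degree of these polynomials, and \eqref{B} bounds it from above. Comparing the bounds gives the list of kernels. For the converse we count dimensions. The idea of finding a commuting operator by counting symmetric operators against boundary conditions is taken from \cite{CY}, which carries out a program of Gr\"unbaum and Yakimov; reflections play a related role in \cite{CGYZ}.

\section{Main Results}

Let $\cE$ be the space of exponential polynomials, that is, of finite sums $\sum_\mu\rho_\mu(z)e^{\mu z}$ with polynomials $\rho_\mu$. All parameters are complex unless we say otherwise.

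\begin{mydef}
The kernel $k$ is \emph{trivial} if $k=E+c\delta$ in some neighborhood of $0$, with $E\in\cE$ and $c\in\CC$.
\end{mydef}

\begin{thm}[Commutation in any order]\label{THM main}
Let $k$ be a nontrivial distribution on $(-2,2)$. A nonscalar differential operator satisfying \eqref{C} exists if and only if $k$ has one of the two forms below, with
\[
1\le d<d_*\ \text{ and }\ E\in\cE,\qquad\text{or}\qquad d=d_*\ \text{ and }\ E=0 .
\]
\begin{enumerate}
\item For a finite set $M\subset\CC$ and polynomials $\rho_\mu$ with $\rho_\mu(0)\ne0$,
\begin{equation}\label{form1}
k(z)=\frac1z\sum_{\mu\in M}\rho_\mu(z)e^{\mu z}+E(z)+c\,\delta(z).
\end{equation}
Here $d=|M|$ and $d_*=2$.
\item For some $\lambda\neq0$, a finite set $M$ of numbers distinct modulo $\lambda\ZZ$, nonzero polynomials $\rho_\mu$, and finite (possibly empty) sets $G_\mu$ of positive integers,
\begin{equation}\label{form2}
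k(z)=\sum_{\mu\in M}\rho_\mu(z)e^{\mu z}\bigg(\frac1{1-e^{\lambda z}}-\sum_{l\in G_\mu}e^{l\lambda z}\bigg)+E(z)+\sum_s c_s\,\delta(z-s),
\end{equation}
where $s$ runs over the solutions of $e^{\lambda s}=1$ in $(-2,2)$. Here
\[
d=\sum_{\mu\in M}(1+\deg\rho_\mu),\qquad
d_*=\begin{cases}2,&\lambda\notin\pi\ii\ZZ,\\ 4,&\lambda\in\pi\ii\ZZ.\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{remark}\label{REM primitive}
A kernel can have the form \eqref{form2} for several values of $\lambda$. The proof shows that one may always take for $\lambda$ a generator of the additive group
\[
\Lambda=\{\nu\in\CC:\ (1-e^{\nu z})k\in\cE\}.
\]
This choice is made in the next theorem.
\end{remark}

\begin{thm}[The commuting algebra]\label{THM algebra}
Let $k$ be one of the kernels of Theorem~\ref{THM main}.
\begin{enumerate}
\item[(i)] If $d<d_*$, then $\dim\cC_n=\big(\frac1d-\frac1{d_*}\big)n^2+O(n)$, and $\cC$ is not commutative.
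\item[(ii)] If $d=d_*$, then $\cC$ is commutative. Each nonzero $L\in\cC$ has order $dm$ for an integer $m\geq0$, and its leading coefficient is a constant multiple of $(x^2-1)^m$ in item 1 and of $(\cosh\lambda x-\cosh\lambda)^m$ in item 2. Moreover
\[
m+1-g\le\dim\cC_{dm}\le m+1\qquad\text{for all }m\ge0,
\]
where $g=2\sum_\mu(\deg\rho_\mu)^2$ in item 1, and in item 2
\begin{equation}\label{g}
g=2\sum_{\mu\in M}(1+\deg\rho_\mu)\,\#\{(l,l'):\ 0\le l<l',\ l\notin G_\mu,\ l'\in G_\mu\}.
\end{equation}
In particular, some nonscalar $L\in\cC$ has order at most $d(g+1)$.
\end{enumerate}
\end{thm}

\begin{prop}[Trivial kernels]\label{PROP trivial}
Let $k$ be trivial and smooth on $(-2,2)\setminus\{0\}$. A nonscalar $L$ satisfying \eqref{C} exists if and only if $k=E+c\delta$ in a neighborhood of $[-1,1]$, with $E\in\cE$ and $c\in\CC$.
\end{prop}

\begin{remark}
We do not classify trivial kernels with singularities away from $0$. An example is $\delta(z-s)$, for which $K$ commutes with multiplication by any smooth $s$-periodic function. Nor do we claim that the bound $d(g+1)$ is sharp.
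\end{remark}

\begin{remark}\label{REM examples}
The following examples go beyond the lists in \cite{GH1,GH2}. We claim no priority for individual examples of order four, since we have not been able to compare them with \cite{G83}.
\begin{enumerate}
\item[(a)] For every $E\in\cE$ the kernels $1/z+E(z)$ and $1/\sinh(\lambda z/2)+E(z)$ admit a commuting operator, since $d=1$. The kernel $1/z+1/\beta$ of \cite{GH1} is the simplest instance.

\item[(b)] For $a\neq0$ and any polynomials $P,Q$, so does $\sin(az)/z+P(z)\cos az+Q(z)\sin az$. For instance, with $L_0=\pd(x^2-1)\pd+a^2(x^2-1)$ and $\gamma\ne0$,
\[
k(z)=\frac{\sin az}{z}+\gamma\cos az,\qquad
L=L_0^2+\Big(\frac{4a}{\gamma}-2\Big)L_0+8a^2x^2 .
\]
To check this, write $K=K_0+\gamma K_1$ and recall that $[L_0,K_0]=0$. The operator $L_0^2-2L_0+8a^2x^2$ equals its transpose and multiplies $e^{\pm\ii ax}$ by $4a^2$, so it commutes with $K_1$. Thus $[L,K]=8a^2[x^2,K_0]+4a[L_0,K_1]$. These two terms have the kernels $\pm8a^2(x+y)\sin a(x-y)$.

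\item[(c)] For $0<\mu_1<\mu_2$ the kernel
\[
k(z)=\frac{\sinh(2\mu_2)\sinh(\mu_1z)-\sinh(2\mu_1)\sinh(\mu_2z)}{\sin(\pi z/2)}
\]
is real, even and analytic on $[-2,2]$, and has $d=d_*=4$. With $A=1+\cos\pi x$ and $\omega_j=\mu_j^2+\pi^2/4$, the operator
$\pd^2A\,\pd^2-(\omega_1+\omega_2)\,\pd A\,\pd+\omega_1\omega_2A$
satisfies \eqref{B} and \eqref{periodic L} below, so it commutes with $K$.

\item[(d)] No bound on the order captures all kernels. Let $\lambda>0$, $\mu\in\RR$, $2\mu\notin\lambda\ZZ$, and let $q$ be a positive integer. The real even analytic kernel
\[
k(z)=\frac{\sinh\mu z}{\sinh(\lambda z/2)}+2\cosh\big((\mu+(q+\tfrac12)\lambda)z\big)
\]
has the form \eqref{form2} with $d=2$, $E=0$, and sets $\{q\}$ and $\{1,\dots,q\}$. We show at the end of Section~\ref{SEC periodic} that the least order of a nonscalar $L\in\cC$ lies between $2q+2$ and $8q+2$.
\end{enumerate}
\end{remark}

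\begin{corollary}\label{CORO L1}
Let $k\in L^1(-2,2)$ be nontrivial, and let $K$ commute with a nonscalar differential operator. Then $k$ is analytic on $[-2,2]$ and $d=d_*$. In particular, the differential operators commuting with $K$ have even order and commute with each other.
\end{corollary}

\begin{proof}
Integrability excludes point masses and poles in $[-2,2]$. In item 1 this rules out $d=1$. In item 2 the residues at the points $2\pi\ii j/\lambda$, $j\in\ZZ$, form a nonzero solution of a linear recurrence of order $d$ with nonzero characteristic roots. So they cannot vanish at $d$ consecutive points. They vanish at $0$, whence $d\ge2$. If $\lambda\in\pi\ii\ZZ$, at least three consecutive points lie in $[-2,2]$, whence $d\ge4$.
\end{proof}

\begin{corollary}\label{CORO bands}
Let $k(z)=\int h(\xi)e^{\ii\xi z}\D\xi$, where $h\in L^1(\RR)$ is nonzero and has compact support. Then $K$ commutes with a nonscalar differential operator if and only if $h$ is a.e.\ a multiple of the indicator function of a single interval.
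\end{corollary}

\begin{proof}
The function $k$ is entire, nonzero, and tends to $0$ at $\pm\infty$, so it is nontrivial. Item 2, and item 1 with $d=1$, have complex poles. Thus commutation forces $zk=\rho_1e^{\mu_1z}+\rho_2e^{\mu_2z}$ with $\rho_1(0)=-\rho_2(0)\neq0$. As this is $o(|z|)$ at $\pm\infty$, the $\mu_j$ are imaginary and the $\rho_j$ are constant. These are exactly the transforms of multiples of indicators of intervals, and they all belong to item 1.
\end{proof}

\section{Commutation, general reductions}

We first find the form of the coefficients. We then reduce the problem to two cases, and finally treat the endpoints.

\subsection{Forms of the coefficients}

\begin{lemma}\label{LEM strip}
Let $J\subset(-2,2)$ be an open interval, and let the kernel $E\in\cE$ satisfy \eqref{R} for $z\in J$. Then it satisfies \eqref{R} whenever $x\in I\cap(I+J)$ and $x-z\in I\cap(I-J)$.
\end{lemma}

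\begin{proof}
Write $E(x-y)=\sum_i\varphi_i(x)\psi_i(y)$, where $(\varphi_i)$ and $(\psi_i)$ are linearly independent families in $\cE$, hence independent on every interval. With $y=x-z$ and $L^T$ the formal transpose, \eqref{R} reads
\[
\sum_i (L\varphi_i)(x)\psi_i(y)=\sum_i\varphi_i(x)(L^T\psi_i)(y).
\]
On an open rectangle this is equivalent to $L\varphi=C\varphi$ and $L^T\psi=C^T\psi$ on its sides, for a unique constant matrix $C$. The set $\{(x,y)\in I^2:x-y\in J\}$ is connected, so $C$ is the same for all rectangles in it. Therefore the two identities hold on the two projections of this set.
\end{proof}

\begin{lemma}\label{LEM coefficients}
If $k$ is nontrivial, the coefficients of every $L\in\cA$ belong to $\cE$.
\end{lemma}

\begin{proof}
Terms with constant coefficients do not enter \eqref{R}, so we may assume that $a_n'(x_0)\ne0$ for some $x_0\in I$. Choose $\epsilon>0$ such that $|x_0|+2\epsilon<1$ and $a_n(x_0-z)\neq a_n(x_0)$ for $0<|z|<\epsilon$. On $J_+=(0,\epsilon)$ and $J_-=(-\epsilon,0)$, relation \eqref{R} at $x=x_0$ is a linear ODE for $k$ with smooth coefficients and nonvanishing leading coefficient. Hence $k$ is smooth on $J_\pm$. Let $W$ be the Wronskian of $k,k',\dots,k^{(n)}$.

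\medskip
1. We claim that $W(z_0)\ne0$ at points $z_0\neq0$ arbitrarily close to $0$. Otherwise, after decreasing $\epsilon$, we have $W=0$ on $J_\pm$. Functions with vanishing Wronskian are linearly dependent on some subinterval, so $k$ equals some $E_\pm\in\cE$ on a subinterval of $J_\pm$. By Lemma~\ref{LEM strip}, $E_\pm$ solves the ODE at $x_0$ on all of $(-\epsilon,\epsilon)$. By uniqueness $k=E_\pm$ on $J_\pm$.

Let $H$ be the Heaviside function. For a suitable $c$, the distribution $k_1=k-E_--c\delta$ on $(-\epsilon,\epsilon)$ is $(E_+-E_-)H$ plus a combination of $\delta',\delta'',\dots$. It solves \eqref{R} at $x_0$, since $\delta$ does, and it is nonzero since $k$ is nontrivial. Put $\eta_m=z^mH/m!$ for $m\ge0$ and $\eta_m=\delta^{(-m-1)}$ for $m<0$, so that
\[
\pd\eta_m=\eta_{m-1},\qquad z\eta_m=(m+1)\eta_{m+1}.
\]
Taylor's formula at $0$ gives an expansion $k_1\sim\sum_{l\ge m}\gamma_l\eta_l$ with $\gamma_m\ne0$ and $m\ne-1$. Differentiation and multiplication by smooth functions act termwise on such expansions. The coefficient of $\eta_{m+1-n}$ in \eqref{R} is $(m+1)\gamma_ma_n'(x_0)\ne0$, a contradiction.

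\medskip
2. Fix $z_0$ with $W(z_0)\ne0$, and let $\kappa\in\CC[[w]]$ be the Taylor series of $k(z_0+w)$. Then $\kappa,\kappa',\dots,\kappa^{(n)}$ are linearly independent. On $I\cap(I+z_0)$ put $A_j(x)=a_j(x)$ and $B_j(x)=a_j(x-z_0)$. The $r$-th derivative of \eqref{R} at $z_0$ is
\[
\sum_{j=0}^n\pd_w^{j+r}\Big[\big(A_j(x)-B_j(x-w)\big)\kappa(w)\Big]_{w=0}=0,\qquad r=0,1,\dots
\]
This is a system of ODEs with constant coefficients for the $2n+2$ functions $A_j,B_j$. Its symbol is a matrix of polynomials in a variable $\nu$. A nonzero null vector $(\alpha,\beta)$ of the symbol at $\nu$ gives a solution $A_j=\alpha_je^{\nu x}$, $B_j=\beta_je^{\nu x}$, that is,
\[
\sum_j\alpha_j\kappa^{(j)}=e^{-\nu w}\sum_j\beta_j(\pd-\nu)^j\kappa\qquad\text{in }\CC[[w]].
\]
By independence both sides are nonzero. So $e^{-\nu w}$ lies in the field $\CC(\kappa,\dots,\kappa^{(n)})$, which has transcendence degree at most $n+1$. Exponentials with rationally independent exponents are algebraically independent, so this cannot happen for every $\nu$. Hence some minor $\Delta(\nu)$ of size $2n+2$ is a nonzero polynomial. Cramer's rule gives $\Delta(\pd)a_j=0$ on $I\cap(I+z_0)$, so $a_j$ is an exponential polynomial there. Letting $z_0\to0$ completes the proof.
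\end{proof}

\subsection{Reduction}

\begin{lemma}\label{LEM reduction}
Let $k$ be nontrivial, and let $\cA$ contain an operator with a nonconstant coefficient. Then one of the following holds.
\begin{enumerate}
\item[\rm I.] $zk\in\cE$, and all elements of $\cA$ have polynomial coefficients.
\item[\rm II.] $\Lambda=\lambda\ZZ$ with $\lambda\ne0$, and $\cA$ consists of the finite sums
\begin{equation}\label{periodic L}
L=\sum_{j\in\ZZ}e^{j\lambda x}p_j(\pd),\qquad p_j(\pd)\big[(1-e^{-j\lambda z})k\big]=0,
\end{equation}
where the $p_j$ are polynomials.
\end{enumerate}
In both cases there is no interval on which $k$ is an exponential polynomial.
\end{lemma}

\begin{proof}
By Lemma~\ref{LEM coefficients}, the left side of \eqref{R} is a finite sum $\sum x^le^{\nu x}u_{l,\nu}(z)$ with distributions $u_{l,\nu}$ on $(-2,2)$. Near any given $z$ it vanishes for an interval of values of $x$, so all $u_{l,\nu}=0$. Thus \eqref{R} holds on $(-2,2)$ for all $x\in\CC$. Differentiating it in $x$ shows that $\cA$ is closed under differentiation of the coefficients.

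Apply polynomials in this operation to $L\in\cA$. If the exponent $\nu$ occurs in $L$, we obtain $e^{\nu x}p(\pd)\in\cA$ with $p\ne0$. For this operator \eqref{R} reads
\begin{equation}\label{one mode}
p(\pd)\big[(1-e^{-\nu z})k\big]=0,
\end{equation}
so $\nu\in\Lambda$. If $e^{\nu x}$ occurs with a nonconstant polynomial factor, we obtain $e^{\nu x}(xp(\pd)+q(\pd))\in\cA$ with $p\neq0$. Now \eqref{R} consists of \eqref{one mode} and
\[
p(\pd)\big[ze^{-\nu z}k\big]+q(\pd)\big[(1-e^{-\nu z})k\big]=0,
\]
so $zk\in\cE$.

If $\Lambda=\{0\}$, it follows that I holds. Moreover $F=zk$ is not of the form $zE$ with $E\in\cE$, since $k$ is nontrivial. This gives the last assertion in case I.

Let now $0\ne\nu\in\Lambda$. Group the terms of $(1-e^{\nu z})k$ by the class of their exponent modulo $\nu\ZZ$, and divide each group by $1-e^{\nu z}$ with remainder. Up to point masses at the zeros of $1-e^{\nu z}$, we get
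\[
k=\frac{\sum_\mu\rho_\mu(z)e^{\mu z}}{1-e^{\nu z}}+E,\qquad E\in\cE,
\]
with the $\mu$ distinct modulo $\nu\ZZ$. Some $\rho_\mu$ is nonzero because $k$ is nontrivial. The numbers $e^{2\pi\ii\mu/\nu}$ are distinct, so the numerator is nonzero at infinitely many of the points $2\pi\ii j/\nu$. Thus the meromorphic continuation of $k$ has a pole $s\neq0$. This gives the last assertion, and shows that $zk\notin\cE$ and $\Lambda\subset(2\pi\ii/s)\ZZ$. So $\Lambda$ is cyclic, no polynomial factors occur in $L$, and \eqref{periodic L} follows from \eqref{one mode}.
\end{proof}

\subsection{Boundary conditions}

Let $L\in\cA$, with coefficients extended smoothly past $\pm1$. Tested against a fixed $\varphi\in C_c^\infty(I)$, the identity $L(k*v)=k*Lv$ reads $\langle v,\psi\rangle=0$, where $\psi$ is smooth near $[-1,1]$. It holds for $v\in C_c^\infty(I)$, so $\psi=0$ on $I$, and it holds for $v=\chi u$ as well. Now
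\[
L(\chi u)-\chi Lu=P_+(\pd)\delta(x-1)+P_-(\pd)\delta(x+1),
\]
where the polynomial $P_\pm$ depends only on the derivatives of $u$ at $\pm1$. Therefore
\begin{equation}\label{boundary}
LKu-KLu=(P_+(\pd)k)(x-1)+(P_-(\pd)k)(x+1).
\end{equation}

\begin{lemma}\label{LEM boundary}
We have $P_+=P_-=0$ for all $u$ if and only if \eqref{B} holds. Consequently, for nontrivial $k$,
\[
\cC=\{L\in\cA:\ L\text{ satisfies \eqref{B}}\}.
\]
\end{lemma}

\begin{proof}
Move the endpoint to $0$. The question is when $L(Hu)=HLu$ for all smooth $u$. If $f$ vanishes to order $r$ and $l\le r$, then $f\pd^l(Hu)=Hfu^{(l)}$ and $\pd^l(Hfu)=H(fu)^{(l)}$. So \eqref{B} is sufficient.

For necessity, we may now assume that each $f_j$ is a polynomial of degree less than $\lceil j/2\rceil$, and we must show that $L=0$. The condition is invariant under dilations, so it holds for each homogeneous part of $L$. Such a part is a combination of the operators $S_j[x^{j-w}]$ with $w$ fixed and $w\le j\le2w-1$. It therefore equals $p(x\pd)\pd^w$ with $\deg p<w$. Taking $u=x^l$ with $0\le l<w$ gives
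\[
0=p(x\pd)\delta^{(w-1-l)}=p(l-w)\delta^{(w-1-l)}.
\]
Thus $p$ has $w$ roots, and $p=0$.

By \eqref{boundary}, every $L\in\cA$ satisfying \eqref{B} lies in $\cC$. Conversely, let $L\in\cC$. Taking $u$ that vanishes near one endpoint, we get $P_+(\pd)k=0$ on $(-2,0)$ and $P_-(\pd)k=0$ on $(0,2)$. If $L$ has a nonconstant coefficient, Lemma~\ref{LEM reduction} gives $P_\pm=0$.

It remains to consider $L$ with constant coefficients and order $n\geq1$. Taking $u=(x\mp1)^{n-1}$ near $\pm1$ makes $P_\pm$ a nonzero constant, so $k$ is supported at the origin. Then $K$ is itself a differential operator with constant coefficients. Such kernels are set aside by the convention below.
\end{proof}

\noindent\textbf{Convention.} Throughout the paper, including Theorems~\ref{THM main} and \ref{THM algebra} and Lemma~\ref{LEM boundary}, a nontrivial $k$ is understood not to be supported at the origin, that is, $K$ is not itself a differential operator. That case is elementary. If $K=Q(\pd)$ with $\deg Q\ge1$, comparison of the top terms of $[Q(\pd),L]$ shows that $\cC=\CC[\pd]$.

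\medskip

By \eqref{B}, a nonscalar $L\in\cC$ has a nonconstant coefficient. So Lemma~\ref{LEM reduction} applies whenever $\cC\ne\CC$.

We also need to count the conditions in \eqref{B}. There are $\sum_{j\le n}\lceil j/2\rceil$ at each endpoint. The two endpoints give the same conditions if the coefficients are $2$-periodic, or if $L=L^\sharp$. If both hold, then each $f_j$ is even about $x=1$, and only $\sum_{j\le n}\lceil j/4\rceil$ conditions remain. Put $d_*=4$ for operators with $2$-periodic coefficients and $d_*=2$ in general. Then the number of conditions is at most
\begin{equation}\label{count}
\frac{n^2}{d_*}+O(n)\ \text{ in order }\le n,\qquad
\frac{d_*m(m+1)}2\ \text{ for $L=L^\sharp$ of order }\le d_*m.
\end{equation}

\section{Commutation, polynomial case}\label{SEC polynomial}

Let $F=zk\in\cE$. Let $M$ be the set of exponents of $F$ whose polynomial factor does not vanish at $0$. Then $k$ has the form \eqref{form1}, where $E$ collects the remaining exponents, and $d\ge1$ because $k$ is nontrivial.

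For a polynomial $p$ define the operators $T_j[p]$ (Weyl ordering) by
\[
e^{\nu x}p(\pd)e^{\nu x}=e^{2\nu x}p(\pd+\nu)=\sum_{j\geq0}\nu^jT_j[p].
\]
Then $T_j[p]^\sharp=(-1)^jT_j[p]$, and $T_j[p]$ is $(2x)^jp(\pd)/j!$ plus terms of lower order and lower degree in $x$. So each operator of order at most $n$ and degree at most $D$ in $x$ is uniquely $\sum_{j\le D}T_j[p_j]$ with $\deg p_j\le n$. For $e^{2\nu x}p(\pd+\nu)$ the left side of \eqref{R} is
$2e^{\nu(2x-z)}p(\pd_z)[\sinh(\nu z)k]$.
Expanding in $\nu$ and collecting powers of $2x-z$, we find that $\sum T_j[p_j]\in\cA$ if and only if
\begin{equation}\label{Weyl}
\sum_{i\ge0}p_{l+2i+1}(\pd)\,\frac{z^{2i}F(z)}{(2i+1)!}=0,\qquad l=0,1,\dots
\end{equation}
These equations separate according to the exponents of $F$ and the parity of $l$.

If $P(\pd)E_0=0$ and $X$ is any differential operator, both products of $P(\pd)XP(\pd)$ with convolution by $E_0$ vanish on $C_c^\infty(I)$. Hence, for any kernel $k$,
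\begin{equation}\label{sandwich}
P(\pd)\,\cA(k)\,P(\pd)\subset\cA(k+E_0+c\delta).
\end{equation}

\subsection{Finding $k$}

\begin{lemma}\label{LEM vanishing}
Let $L=\sum_{j\le D}T_j[p_j]\in\cA$ with $D\ge1$ and $p_D\ne0$. Then $p_D$ vanishes at every exponent of $F$, and it vanishes to order at least $D/2$ at every $\mu\in M$.
\end{lemma}

\begin{proof}
The first claim is \eqref{Weyl} with $l=D-1$. For the second, suppose first that $\rho_\mu$ is constant, and write $p_j(\xi)=\sum_hp_{j,h}(\xi-\mu)^h$. The coefficient of $z^{w-l-1}e^{\mu z}$ in \eqref{Weyl} gives
\[
\sum_{\substack{w\le j\le D\\ j-l\text{ odd}}}\frac{p_{j,j-w}}{j-l}=0,\qquad 0\le l<w.
\]
Fix $w\le D$ and use the $l$ with $D-l$ odd. We get at least $\lfloor w/2\rfloor$ equations for $\lfloor(D-w)/2\rfloor+1$ unknowns. Their matrix is a Cauchy matrix, all of whose square submatrices are invertible. If $w\ge D/2+1$ there are at least as many equations as unknowns, so $p_{D,D-w}=0$. Thus $p_D$ vanishes at $\mu$ to order at least $\lfloor D/2\rfloor$.

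In general put $k_0=z^{-1}\sum_{\mu\in M}\rho_\mu(0)e^{\mu z}$. By \eqref{sandwich} there is a polynomial $P\ne0$ such that $P(\pd)L^NP(\pd)\in\cA(k_0)$ for all $N$. This operator has degree $DN$ in $x$, and its top polynomial is a constant multiple of $P^2p_D^N$. If $p_D$ vanishes at $\mu$ to order $v$, we obtain $Nv+2\deg P\ge\lfloor DN/2\rfloor$. Letting $N\to\infty$ gives $v\ge D/2$.
\end{proof}

Let $0\neq L\in\cC$ have order $n$ and degree $D=2m$ in $x$, where $m\in\frac12\ZZ$. By \eqref{B} the polynomial $a_n$ has at least $n$ zeros, so $n\le2m$. By Lemma~\ref{LEM vanishing},
\begin{equation}\label{squeeze1}
dm\le\deg p_D\le n\le 2m.
\end{equation}
If $L$ is nonscalar, then $m>0$, and hence $d\le2$. If $d=2$, equality holds throughout. Then $p_D$ has no roots outside $M$, so $E=0$. Also $2\lceil n/2\rceil\le\deg a_n\le n$, so $m$ is an integer and $a_n$ is a multiple of $(x^2-1)^m$. This proves necessity in Theorem~\ref{THM main} in case I.

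\subsection{Finding $L$}

For $d=2$ the quadratic terms in our dimension count cancel. So we need to know that a nonconstant $\rho_\mu$ costs only a bounded number of extra conditions.

\begin{lemma}\label{LEM rank}
Let $\rho$ be a nonzero polynomial of degree $\tau$. The linear system
\[
\sum_{b=a}^r q_b(\pd)\,\frac{z^{2(b-a)}\rho(z)e^{\mu z}}{(2(b-a)+1)!}=0,\qquad a=1,\dots,r,
\]
for polynomials $q_1,\dots,q_r$ has rank at most $r(r+1)/2+2\tau^2$.
\end{lemma}

\begin{proof}
This is proved in the Appendix.
\end{proof}

For $D=2r$, each exponent of $F$ contributes two such systems to \eqref{Weyl}, one with $q_b=p_{2b}$ and one with $q_b=p_{2b-1}$.

\medskip
\noindent$\bullet$ Let $d=2$ and $E=0$. The operators $\sum_{b=0}^mT_{2b}[p_{2b}]$ with $\deg p_{2b}\le2m$ are fixed by $\sharp$, and form a space of dimension $(m+1)(2m+1)$. On this space \eqref{Weyl} imposes at most $m(m+1)+g$ conditions by Lemma~\ref{LEM rank}, and \eqref{B} imposes at most $m(m+1)$ by \eqref{count}. Hence
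\begin{equation}\label{critical}
\dim\cC_{dm}\ge m+1-g .
\end{equation}

\noindent$\bullet$ Let $d=1$, and at first $E=0$. Taking $D=2n$ gives
\[
\dim\cA_n\ge(2n+1)(n+1)-n(n+1)-O(1)\geq n^2-O(1).
\]
By \eqref{sandwich}, $\dim\cA_n\ge n^2-O(n)$ for arbitrary $E$. Now \eqref{count} yields
\begin{equation}\label{subcritical}
\dim\cC_n\ge\Big(\frac1d-\frac1{d_*}\Big)n^2-O(n).
\end{equation}

In both cases $\cC$ contains nonscalar operators. This proves sufficiency for item 1.

\section{Commutation, periodic case}\label{SEC periodic}

Let $\lambda\ne0$, put $t=e^{\lambda z}$, and suppose that $(1-t)k\in\cE$. Choose representatives $\mu$ of the exponents modulo $\lambda\ZZ$, and write
\[
(1-t)k=\sum_\mu\sum_{l\in\ZZ}\big(c_{\mu,l}(z)-c_{\mu,l-1}(z)\big)e^{\mu z}t^l .
\]
Here the $c_{\mu,l}$ are polynomials, equal to $0$ for $l\ll0$ and to a fixed polynomial $\rho_\mu$, possibly zero, for $l\gg0$. Up to point masses at the real zeros of $1-t$, all of which are simple,
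\begin{equation}\label{k expansion}
k=\sum_\mu e^{\mu z}\bigg(\frac{\rho_\mu}{1-t}+\sum_{l<0}c_{\mu,l}t^l+\sum_{l\ge0}(c_{\mu,l}-\rho_\mu)t^l\bigg).
\end{equation}
So $k$ has the form \eqref{form2} for some $E\in\cE$. With the convention $\deg0=-1$ we have $d=\sum_\mu(1+\deg\rho_\mu)$, and $d\ge1$ because $k$ is nontrivial. For $j\ge0$,
\[
(1-t^j)k=\sum_{\mu,l}(c_{\mu,l}-c_{\mu,l-j})e^{\mu z}t^l,\qquad (1-t^{-j})k=-t^{-j}(1-t^j)k .
\]
Thus the condition in \eqref{periodic L} says that each of $p_j$ and $p_{-j}$ is divisible by a certain polynomial of degree
\[
N_j=\sum_{\mu,l}\big(1+\deg(c_{\mu,l}-c_{\mu,l-j})\big).
\]

\subsection{Finding $k$}

\begin{lemma}\label{LEM gaps}
We have $jd\le N_j\le jd+O(1)$. If $N_j=jd$ for some $j\ge1$, then $k$ has the form \eqref{form2} with $E=0$. Conversely, for such $k$,
\begin{equation}\label{Nj}
N_j=jd+2\sum_{\mu\in M}(1+\deg\rho_\mu)\,\#\{l\ge0:\ l\notin G_\mu,\ l+j\in G_\mu\},
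\end{equation}
and so $\sum_j(N_j-jd)$ is the number $g$ in \eqref{g}.
\end{lemma}

\begin{proof}
Fix $\mu$ and $j\geq1$, and let $l$ run over one residue class modulo $j$. The differences $c_{\mu,l}-c_{\mu,l-j}$ add up to $\rho_\mu$, so they contribute at least $1+\deg\rho_\mu$ to $N_j$. This gives $N_j\ge jd$. Equality requires exactly one nonzero difference in each class if $\rho_\mu\ne0$, and none if $\rho_\mu=0$. Then every $c_{\mu,l}$ is $0$ or $\rho_\mu$. For $\rho_\mu\neq0$, shift $\mu$ by a multiple of $\lambda$ so that the first nonzero term has $l=0$, and put $G_\mu=\{l>0:c_{\mu,l}=0\}$. Now \eqref{k expansion} is \eqref{form2} with $E=0$.

For a kernel of this form, each class has one more step from $0$ to $\rho_\mu$ than from $\rho_\mu$ to $0$. This gives \eqref{Nj}. In general the array $c_{\mu,l}$ differs in finitely many places from the one with $E=0$ and all $G_\mu$ empty. Each such place affects two terms of $N_j$, so $N_j\le jd+O(1)$.
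\end{proof}

Assume case II of Lemma~\ref{LEM reduction}, with $\Lambda=\lambda\ZZ$. Let $0\ne L\in\cC$ have order $n$, and let $m$ be the largest $|j|$ with $p_j\ne0$ in \eqref{periodic L}. The coefficient $a_n$ is a Laurent polynomial in $e^{\lambda x}$ with powers between $-m$ and $m$, so it has at most $2m$ zeros in $\CC\setminus\{0\}$. By \eqref{B} it vanishes to order at least $n/2$ at $e^{\lambda}$ and at $e^{-\lambda}$. These points coincide exactly when $\lambda\in\pi\ii\ZZ$. Therefore
\begin{equation}\label{squeeze2}
dm\le N_m\le n\le d_*m .
\end{equation}
If $L$ is nonscalar, then $m\ge1$, and hence $d\le d_*$. If $d=d_*$, equality holds throughout, and Lemma~\ref{LEM gaps} gives \eqref{form2} with $E=0$. In that case all zeros of $a_n$ are accounted for, so $a_n$ is a multiple of $(\cosh\lambda x-\cosh\lambda)^m$. This completes the proof of necessity in Theorem~\ref{THM main}, and justifies Remark~\ref{REM primitive}.

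\subsection{Finding $L$}

Let $k$ be given by \eqref{form2}. The operators \eqref{periodic L} belong to $\cA$, whether or not $\lambda$ generates $\Lambda$. Their coefficients are $2$-periodic when $\lambda\in\pi\ii\ZZ$, so \eqref{count} applies with the $d_*$ of Theorem~\ref{THM main}.

\medskip
\noindent$\bullet$ Let $d<d_*$. By Lemma~\ref{LEM gaps},
\[
\dim\cA_n\ge\sum_{|j|\le n/d}(n+1-N_{|j|})\geq\frac{n^2}{d}-O(n),
\]
and \eqref{subcritical} follows from \eqref{count}.

\medskip
\noindent$\bullet$ Let $d=d_*$ and $E=0$. Consider $p_0(\pd)+\sum_{j=1}^m(X_j+X_j^\sharp)$, where $X_j=e^{j\lambda x}p_j(\pd)$ is as in \eqref{periodic L} and all $p_j$ have degree at most $dm$. These operators lie in $\cA_{dm}$ and are fixed by $\sharp$. They form a space of dimension at least
\[
\sum_{j=0}^m(dm+1-N_j)\ge m+1+\frac{dm(m+1)}2-g .
\]
By \eqref{count} we obtain \eqref{critical}. The proof of Theorem~\ref{THM main} is complete.

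\medskip
In Remark~\ref{REM examples}(d) the kernel has a pole at $2\pi\ii/\lambda$, so $\Lambda=\lambda\ZZ$. Formula \eqref{Nj} gives $N_j=2j+4$ for $1\le j\le q$, and $g=4q$. By \eqref{squeeze2}, a nonscalar $L\in\cC$ has order $2m$ with $m>q$. By \eqref{critical}, there is one with $m\le4q+1$.

\section{The commuting algebra}

Here we prove Theorem~\ref{THM algebra}. The lower bounds are \eqref{subcritical} and \eqref{critical}.

Let $d<d_*$. By \eqref{squeeze1} and \eqref{squeeze2}, the coefficient of $\pd^n$ in an element of $\cC_n$ is a polynomial of degree at most $2n/d$, or a Laurent polynomial in $e^{\lambda x}$ with powers between $-n/d$ and $n/d$. By \eqref{B} it has at least $2n/d_*$ prescribed zeros. Hence
\[
\dim\cC_n-\dim\cC_{n-1}\le\frac{2n}d-\frac{2n}{d_*}+1,
\]
and summation gives the upper bound in (i). If two operators of the same order $n\ge1$ commute, their leading coefficients satisfy $ab'=a'b$, and so are proportional, being analytic. A commutative $\cC$ would therefore have $\dim\cC_n=O(n)$. This proves (i).

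Let $d=d_*$. The orders and leading coefficients were found after \eqref{squeeze1} and \eqref{squeeze2}, and they give $\dim\cC_{dm}\le m+1$. If $L\in\cC$, then $L-L^\sharp\in\cC$. Were this operator nonzero, its leading coefficient would be an odd function, whereas all the leading coefficients we found are even. So $\sharp$ is the identity on $\cC$, and
$L_1L_2=(L_1L_2)^\sharp=L_2L_1$
for all $L_1,L_2\in\cC$. This proves (ii).

\section{Commutation, trivial case}

Here we prove Proposition~\ref{PROP trivial}. Suppose that $k=E+c\delta$ on $(-1-\epsilon,1+\epsilon)$, with $0<\epsilon<1$. Take $P\ne0$ with $P(\pd)E=0$, and $0\neq f\in C_c^\infty(-\epsilon,\epsilon)$. Then $L=P(\pd)fP(\pd)$ satisfies $KL=cL=LK$.

Conversely, let $L\in\cC$ be nonscalar, and write $k=E+c\delta+k_1$, where $k_1$ is smooth and vanishes near $0$. By Lemma~\ref{LEM strip}, with $J$ a neighborhood of $0$, the kernel $E$ satisfies \eqref{R}. Hence so does $k_1$. Suppose that the support of $k_1$ meets $[-1,1]$, and let $s$ be a point of it nearest to $0$. After a reflection we may assume $0<s\le1$. All derivatives of $k_1$ vanish at $s$.

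Suppose that $L$ has a nonconstant coefficient, and let $a_r$ be the one of highest index. For $x\in(s-1,1)$, relation \eqref{R} is an ODE of order $r$ for $k_1$ near $s$, with leading coefficient $a_r(x)-a_r(x-z)$. Assume that this coefficient has at most a simple zero at $z=s$. Then $Y=(k_1,\dots,k_1^{(r-1)})$ satisfies $|Y'|\le C|Y|/(z-s)$ just to the right of $s$. So $(z-s)^{-C}|Y|$ is nonincreasing, and it tends to $0$ as $z\downarrow s$. Thus $k_1=0$ near $s$ (for $r=0$ this is immediate), which is impossible. Therefore $a_r(x)=a_r(x-s)$ and $a_r'(x-s)=0$ for all $x\in(s-1,1)$. Then $a_r'$ vanishes on $(-1,1-s)\cup(s-1,1)$, which is dense in $I$, a contradiction.

So $L$ has constant coefficients and order $n\ge1$. In \eqref{boundary} take $u=(x+1)^{n-1}$ near $-1$ and $u=0$ near $1$. We get $k=0$ on $(0,2)$. Hence $E=0$ and $k_1=0$ on $(0,2)$, which contradicts the choice of $s$.

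\section{Appendix}

Here we prove Lemma~\ref{LEM rank}. Shifting the argument of the $q_b$, we may take $\mu=0$. Let $\cO=\CC[[\xi]]$. The map $z^h/h!\mapsto\xi^{-h-1}$ identifies $\CC[z]$ with $\CC((\xi))/\cO$, and turns $\pd$ into multiplication by $\xi$. Write $\rho=\sum_{h=0}^\tau\rho_hz^h$. The system becomes $Tq\in\cO^r$, where $T$ is the upper triangular matrix with entries
\[
T_{ab}=\xi^{-2(b-a)-1}\Big(\frac{\rho_0}{2(b-a)+1}+Q(b-a)\Big),\quad b\ge a,\qquad
Q(i)=\sum_{h=1}^\tau\rho_h\,\xi^{-h}\frac{(2i+h)!}{(2i+1)!}.
\]
Note that $Q$ is a polynomial in $i$ of degree less than $\tau$, whose coefficients have poles of order at most $\tau$.

The rank of the system is at most $\dim(T\cO^r+\cO^r)/\cO^r$. By the Smith normal form, $T=U\operatorname{diag}(\xi^{-s_1},\dots,\xi^{-s_r})V$ with $U,V\in GL_r(\cO)$, and this dimension equals $\sum_j\max(s_j,0)$. By the Cauchy--Binet formula, this sum is the largest order of a pole among the minors of $T$. It remains to bound these orders.

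Give row $a$ the weight $r+1-2a$, and column $b$ the weight $2b-r$. The $2r$ weights are the integers $1-r,\dots,r$, each occurring once, and the weights of row $a$ and column $b$ add up to $2(b-a)+1$. So a minor of $T$ equals
\[
\xi^{-\omega}\det(C+Z),
\]
where $\omega$ is the total weight of its rows and columns, $C$ is a constant matrix, and $Z_{ab}$ is $Q(b-a)$ for $b\ge a$ and $0$ otherwise.

Let $\ell$ be the number of rows and columns of the minor that have nonpositive weight. Deleting them leaves a block in which $b\ge a$ throughout. On this block $Z_{ab}=Q(b-a)$ has rank at most $\tau$ over $\CC((\xi))$. Thus $\operatorname{rank}Z\le\tau+\ell$. When $\det(C+Z)$ is expanded by multilinearity in the columns, only terms with at most $\tau+\ell$ columns of $Z$ survive. The order of the pole of the minor is therefore at most $\omega+\tau\ell+\tau^2$.

In the sum $\omega+\tau\ell$, a chosen row or column of weight $w$ contributes $w$ if $w>0$, and $w+\tau$ if $w\le0$. The weights are distinct, so
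\[
\omega+\tau\ell+\tau^2\le\frac{r(r+1)}2+\frac{\tau(\tau+1)}2+\tau^2\le\frac{r(r+1)}2+2\tau^2 .
\]
This proves the lemma.

\end{document}
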